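# Non-analytic quasianalytic structures need every root for quantifier elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak and Rolin–Servi proved that the real field with restricted quasianalytic functions eliminates quantifiers once division and all roots are added to the language. Nowak gave one class for which division alone is not enough. We prove a converse for every quasianalytic system: if quantifiers can be eliminated without the $p$-th root, for even one prime $p$, then all functions of the system are analytic. For non-analytic Denjoy–Carleman classes we also determine the roots needed in each dimension. Square roots are necessary and sufficient for curves and plane sets, while surfaces in $\mathbb R^3$ need every prime root.

## 1. Introduction

As in [N], a *quasianalytic system* $\mathcal Q$ consists of sheaves of $\mathbb R$-algebras of smooth functions on the spaces $\mathbb R^d$ such that:

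- they contain the polynomials;
- they are closed under composition, local inversion, differentiation and division by a coordinate;
- a germ $f$ is determined by its Taylor series $\hat f$.

We write $\mathcal Q_d$ for the ring of germs at $0\in\mathbb R^d$. A *restricted $\mathcal Q$-function* agrees on $[-1,1]^d$ with a $\mathcal Q$-function defined near that cube, and is zero elsewhere. The structure $\mathbb R_{\mathcal Q}$ is the ordered real field with all real constants and all restricted $\mathcal Q$-functions. "Definable" refers to this structure.

Let $\mathbb P$ be the set of primes. For $S\subset\mathbb P$, let $L_S$ be the language of $\mathbb R_{\mathcal Q}$ together with $1/x$ and the roots $x^{1/q}$, $q\in S$. We put $1/0=0$, and $x^{1/q}=0$ for $x\le0$. A set is *$L_S$-qf* if a quantifier-free $L_S$-formula defines it.

### Previous results

Denef and van den Dries [DD] proved quantifier elimination in $L_\emptyset$ for the system of all real analytic functions. Nowak [N] and Rolin–Servi [RS] proved it in $L_{\mathbb P}$ for every quasianalytic system.

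Nowak [N, §8] also showed that $L_\emptyset$ does not suffice for the Denjoy–Carleman class with weights essentially $(\log\log k)^k$. His example is a plane curve, the graph of a one-sided germ that does not extend across its endpoint. Belotto da Silva and Bierstone [BB] used non-extendable functions from [NSV] to show that power substitutions cannot in general be avoided in quasianalytic monomialization. These results do not say which roots are needed, and they do not cover all non-analytic systems.

For arbitrary systems, analyticity was known to follow from Weierstrass division (Elkhadiri–Sfouli [ES]) and from Weierstrass preparation (Parusiński–Rolin [PR]).

### New results

**Theorem A.** *Let $\mathcal Q$ be any quasianalytic system. Suppose that $\mathbb R_{\mathcal Q}$ has quantifier elimination in $L_S$ for some $S\ne\mathbb P$. Then every $\mathcal Q$-function is real analytic. Moreover, every germ in $\mathcal Q_1$ extends to a definable holomorphic function on a disc.*

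**Corollary 1.** *Suppose that $\mathcal Q$ contains a non-analytic function. Then $\mathbb R_{\mathcal Q}$ has quantifier elimination in $L_S$ if and only if $S=\mathbb P$. No expansion of $L_\emptyset$ by finitely many definable functions and relations has quantifier elimination.*

**Corollary 2.** *The same conclusions hold for the smallest quasianalytic system containing $\exp$, although all its functions are analytic.*

Now let $M=(M_k)$ be increasing and log-convex, with $M_0=1$ and
$$\sum_k\frac{M_k}{(k+1)M_{k+1}}=\infty,\qquad \sup_{k\ge1}\Big(\frac{M_{k+1}}{M_k}\Big)^{1/k}<\infty,\qquad M_k^{1/k}\to\infty .$$
The Denjoy–Carleman class $\mathcal Q^M$ is defined by local bounds $|\partial^\alpha f|\le CA^{|\alpha|}|\alpha|!\,M_{|\alpha|}$. The first two displayed conditions make it a quasianalytic system. The third says that it is not the analytic class.

**Theorem B.** *Let $\mathcal Q=\mathcal Q^M$ for any such $M$.*

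1. *If $2\in S$, then every definable subset of $\mathbb R^2$ is $L_S$-qf. So is every definable set of dimension at most one in any $\mathbb R^n$.*
2. *If $2\notin S$, then an explicit bounded definable plane curve is not $L_S$-qf.*
3. *If an odd prime $p$ is not in $S$, then an explicit definable ruled surface in $\mathbb R^3$ is not $L_S$-qf.*

*Hence all definable subsets of $\mathbb R^n$ are $L_S$-qf exactly when $n=1$, or $n=2$ and $2\in S$, or $S=\mathbb P$.*

Part 2 rests on the known non-extension phenomenon. It gives a subanalytic curve that is not semianalytic in each of these classes. Part 1 shows that no curve can detect the need for an odd root once square roots are present, so part 3 requires a different obstruction.

That obstruction is as follows. Without $p$-th roots, a quantifier-free description of the hypersurface $\sum_{j<p}x^{j/p}y_j=F(x^{1/p})$ forces us to separate the Taylor series of $F$ according to exponents modulo $p$. We can then substitute roots of unity into $F$. Such substitutions also underlie [ES, PR], where the Weierstrass property supplies them. Here they are available only after a modification that depends on a point of a non-standard model. Section 5 assembles this pointwise information into a holomorphic function.

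For analytic systems, Theorem A gives a necessary condition only. We do not classify those that need fewer roots.

## 2. Results used

We use basic o-minimality (cell decomposition, definable choice, and the fact that 1-types are determined by cuts), together with the following results.

**(Q1)** $\mathbb R_{\mathcal Q}$ is o-minimal and polynomially bounded [RSW; RS, Theorem A]. In particular, a definable function of $r>0$ that is $O(r^k)$ as $r\to0$ for every $k$ vanishes for small $r$.

**(Q2)** The $L_{\mathbb P}$-theory of $\mathbb R_{\mathcal Q}$ has quantifier elimination and a universal axiomatization. Definable functions are given piecewise by finitely many terms [N, 5.4, 5.5, 5.7; see also RS, Theorem B].

It follows that every definable germ at $0^+$ has the *Puiseux form* $x^{-k}E(x^{1/m})$ with $E\in\mathcal Q_1$, because germs of this form are closed under the operations of $L_{\mathbb P}$.

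**(Q3)** Given $0\neq f\in\mathcal Q_d$, there is a finite sequence of blow-ups with smooth $\mathcal Q$-centres, over a neighbourhood of $0$, after which $f$ is everywhere locally a monomial times a unit in suitable $\mathcal Q$-coordinates [BM, §5].

**(Q4)** A smooth function on an open subset of $\mathbb R^d$ that is analytic on every line segment is analytic [Bo, Si].

**(Q5)** A germ in $\mathcal Q^M_1$ whose Taylor coefficients are all positive is analytic. This follows from theorems of Bang and Bernstein; see [RaS, Corollary 1 and the proof of Theorem 2].

Put $\mathcal M_d=\mathcal Q_d[(w_1\cdots w_d)^{-1}]$. An element of $\mathcal M_d$ is *normal* if it is zero or equals $w^\alpha U$, where $\alpha\in\mathbb Z^d$, $U\in\mathcal Q_d$ and $U(0)\ne0$. The axioms imply that factors in $\mathcal Q_d$ of a nonzero normal germ are normal, and that $U^{1/n}\in\mathcal Q_d$ when $U(0)>0$.

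"For small $w>0$" means for all $w$ in some cube $(0,\varepsilon)^d$. For an integer $N$ we write $w^{[N]}=(w_1^N,\dots,w_d^N)$.

## 3. Formulas at points of Hahn fields

The use of Hahn fields as models follows [DMM]; see [F] for related results in more general settings. We prove what we need, since we must keep track of which roots are used.

For an ordered abelian group $\Gamma$, let $H_\Gamma$ be the field of series $\sum c_\gamma\tau^\gamma$ with real coefficients and well-ordered support in $\Gamma$. The valuation $v$ is the least exponent, and the sign of a series is that of its leading coefficient. An element is *bounded* if $v\ge0$ and *infinitesimal* if $v>0$. The constant coefficient of a bounded element $a$ is written $\operatorname{st}a$.

Formal power series can be evaluated at infinitesimal tuples of $H_\Gamma$ or $H_\Gamma[i]$, and evaluation respects composition. The field $H_\Gamma$ is spherically complete: every chain of closed valuation balls has a common point.

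Let $\Gamma$ be divisible, so that $H_\Gamma$ is real closed. We make it an $L_{\mathbb P}$-structure. The value of a restricted function at $a\in[-1,1]^d$ is its Taylor series at $\operatorname{st}a$, evaluated at $a-\operatorname{st}a$.

If a subgroup $\Delta\subset\Gamma$ is $q$-divisible for all $q\in S$, then $H_\Delta$ is an $L_S$-substructure. After rescaling, each $f\in\mathcal Q_d$ is given near $0$ by a term whose value at an infinitesimal $u$ is $\hat f(u)$.

In Lemmas 1 and 2, $K$ is any $L_S$-substructure of $H_\Gamma$.

**Lemma 1.** *Let $u\in K^d$ be infinitesimal and $f_1,\dots,f_r\in\mathcal Q_d$. There are a tuple $u'\in K^e$ of positive infinitesimals and a $\mathcal Q$-germ $\rho:(\mathbb R^e,0)\to(\mathbb R^d,0)$ such that $\hat\rho(u')=u$ and all the germs $\rho_l$ and $f_j\circ\rho$ are normal.*

*Proof.* Apply (Q3) to the product of the coordinates and the nonzero $f_j$. We lift $u$ through the blow-ups. At each stage we keep a point of the manifold, coordinates centred there, and an infinitesimal tuple in $K$. A change of coordinates $\psi$ replaces $u$ by $\hat\psi(u)$.

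If the current point is off the centre, there is nothing to do. Otherwise choose coordinates in which the centre is $w_1=\dots=w_k=0$ and $|u_l|\le|u_1|$ for $l\le k$. For $2\le l\le k$ write
$$u_l=u_1(c_l+u_l'),$$
with $c_l\in\mathbb R$ and $u'_l\in K$ infinitesimal. If $u_1=0$, take $c_l=u'_l=0$. The substitution $w_l=w_1(c_l+w_l')$, with the other coordinates unchanged, is a local chart of the blow-up. This lifts $u$.

At the end the product is normal, hence so is each factor. Set to zero the coordinates at which the lifted tuple vanishes, and change signs to make its other entries positive. Both operations preserve normality. ∎

**Lemma 2.** *Let $a\in K^n$ satisfy a quantifier-free $L_S$-formula $\Theta$. There are a tuple $u\in K^d$ of positive infinitesimals and a tuple $\pi\in\mathcal M_d^n$ of normal germs such that $\hat\pi(u)=a$ and $\Theta(\pi(w))$ holds in $\mathbb R$ for small $w>0$. If $a$ is bounded, we can take $\pi\in\mathcal Q_d^n$.*

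*Proof.* Each entry of $a$ has the form $c$, $c\pm u_l$ or $\pm1/u_l$, with $c$ real and $u_l\in K$ a positive infinitesimal. This gives an initial pair $(\pi,u)$, with $\pi\in\mathcal Q_d^n$ if $a$ is bounded.

We refine $(\pi,u)$ to $(\pi\circ\rho,u')$ in two ways: by Lemma 1, or by $\rho(w)=w^{[q]}$ and $u'_l=u_l^{1/q}$ with $q\in S$. In both cases each $\rho_l$ is a monomial times a positive unit, so $\rho$ sends small positive points to small positive points.

By Lemma 1, finitely many elements of $\mathcal M_d$ can be made normal by refinement. For small $w>0$, a normal $f$ has the same sign as $\hat f(u)$.

We claim that after refinement each subterm $\theta$ of $\Theta$ has a representative $f_\theta\in\mathcal M_d$, meaning that
$$\theta(a)=\hat f_\theta(u),\qquad \theta(\pi(w))=f_\theta(w)\quad\text{for small }w>0 .$$
This property persists under further refinement, so we may argue by induction on terms. Variables, constants and ring operations are immediate.

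- *Reciprocals.* Make $f_\theta$ normal. Then $1/\theta$ is represented by $0$ or by $1/f_\theta$.
- *Roots.* Make $f_\theta$ normal. If $\theta(a)\le0$, then $0$ represents $\theta^{1/q}$. Otherwise $f_\theta=w^\alpha U$ with $U(0)>0$. After refining by $w^{[q]}$, the root is represented by $w^\alpha U(w^{[q]})^{1/q}$.
- *Restricted functions.* For $F(\theta_1,\dots,\theta_m)$, make all $f_{\theta_l}$ and $f_{\theta_l}\pm1$ normal. Then the argument lies in $[-1,1]^m$ either at $a$ and at all small $w>0$, or at none of these. In the second case use $0$. In the first case each $f_{\theta_l}$ is normal and bounded, so it lies in $\mathcal Q_m$-composable form, that is, in $\mathcal Q_d$. Use its composite with the $\mathcal Q$-function defining $F$.

Finally, make normal the entries of $\pi$ and the differences of the two sides of each atomic formula in $\Theta$. Their signs at $u$ and at small $w>0$ agree. ∎

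**Lemma 3.**

(a) *Every $L_{\mathbb P}$-substructure of $H_\Gamma$ is an elementary extension of $\mathbb R_{\mathcal Q}$. Embeddings between such structures are elementary.*

(b) *Every complete $n$-type over $\mathbb R_{\mathcal Q}$ is realized in $H_\Gamma$ for some divisible $\Gamma$.*

*Proof.* (a) By Lemma 2, such a substructure satisfies every universal sentence true in $\mathbb R_{\mathcal Q}$. Apply (Q2).

(b) Use induction on $n$, starting with $H_0=\mathbb R$. Let $a$ in $H=H_\Gamma$ realize the restriction of the type to the first $n-1$ variables. Choose $b$ in an elementary extension of $H$ so that $(a,b)$ realizes the type. We may assume $b\notin H$. The natural valuation of the extension extends $v$, has residue field $\mathbb R$, and has a divisible value group $\Gamma'\supset\Gamma$.

Suppose that $v(b-c)\in\Gamma$ for all $c\in H$. The balls $\{c'\in H:v(c'-c)\ge v(b-c)\}$ form a chain, and a common point $c_0$ maximizes $v(b-c_0)$. But subtracting a suitable real multiple of $\tau^{v(b-c_0)}$ increases this value, a contradiction.

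So $\gamma=v(b-c)\notin\Gamma$ for some $c\in H$. With the sign chosen as that of $b-c$, the element $c\pm\tau^\gamma\in H_{\Gamma'}$ has the same cut over $H$ as $b$. By (a) and o-minimality, it has the same type over $H$. ∎

## 4. What a missing root forces

Let $N\ge2$ and $F\in(\mathcal Q_{1+n})^r$. Write
$$\hat F(T,A)=\sum_{j\in J}T^jF_j(T^N,A),$$
where $J\subset\{0,\dots,N-1\}$ and the $F_j$ are tuples of formal power series. In general the $F_j$ are not Taylor series of $\mathcal Q$-germs. For a small fixed $\varepsilon>0$, consider the definable set
$$X(F,N,J)=\Big\{\big(t^N,a,(y_j)_{j\in J}\big):\ 0<t<\varepsilon,\ |a|<\varepsilon,\ \sum_{j\in J}t^jy_j=F(t,a)\Big\}.$$

**Lemma 4.** *Suppose that $X(F,N,J)$ is $L_S$-qf. Let $\Delta$ be a subgroup of a divisible group $\Gamma$, with $\Delta$ being $q$-divisible for all $q\in S$. Let $a\in H_\Delta^n$ be infinitesimal. Let $t\in H_\Gamma$ be a positive infinitesimal such that $t^N\in H_\Delta$ and $v(t)$ has order $N$ in $\Gamma/\Delta$.*

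*Then there are a tuple $u\in H_\Delta^d$ of positive infinitesimals, a germ $\xi=w^\mu U\in\mathcal Q_d$ with $U(0)>0$, and $\alpha\in\mathcal Q_d^n$, such that:*

1. *$\hat\xi(u)=t^N$ and $\hat\alpha(u)=a$;*
2. *$\mu$ has order $N$ in $(\mathbb Z/N\mathbb Z)^d$;*
3. *each $F_j(\hat\xi,\hat\alpha)$ is the Taylor series of some $\eta_j\in\mathcal Q_d^r$.*

*Proof.* The bounded point $\big(t^N,a,(F_j(t^N,a))_j\big)$ has coordinates in $H_\Delta$. By Lemma 3(a) it satisfies the quantifier-free formula for $X(F,N,J)$ in $H_\Gamma$, and hence in $H_\Delta$.

Apply Lemma 2 with $K=H_\Delta$. We obtain $u$ and a tuple of normal $\mathcal Q$-germs $(\xi,\alpha,(\eta_j))$ that satisfies 1 and sends small $w>0$ into $X(F,N,J)$. Since $t^N>0$, we have $\xi=w^\mu U$ with $U(0)>0$.

We have $Nv(t)=\sum_l\mu_lv(u_l)$ with $v(u_l)\in\Delta$. So $j\mu\in N\mathbb Z^d$ implies $jv(t)\in\Delta$, and therefore $N\mid j$. This proves 2.

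Put
$$\theta(w)=w^\mu U(w^{[N]})^{1/N}\in\mathcal Q_d. \tag{4.1}$$
For small $w>0$ this is the positive $N$-th root of $\xi(w^{[N]})$. Hence
$$\sum_j\theta(w)^j\eta_j(w^{[N]})=F\big(\theta(w),\alpha(w^{[N]})\big)$$
for such $w$. Taking Taylor series gives
$$\sum_{j\in J}\hat\theta(w)^j\,\big(\hat\eta_j-F_j(\hat\xi,\hat\alpha)\big)(w^{[N]})=0 .$$
All exponents in the $j$-th summand lie in $j\mu+N\mathbb Z^d$. These cosets are distinct by 2, so each summand vanishes. Since $\hat\theta\ne0$, this proves 3. ∎

## 5. Proof of Theorem A

Assume quantifier elimination in $L_S$, and fix a prime $p\notin S$. Let $\mathbb U$ be the group of roots of unity of $p$-power order. It is divisible, and dense in the unit circle. Let $\mathbb Z_{(p)}$ be the group of rationals with denominator prime to $p$.

Fix $G\in\mathcal Q_1$. Put $g=\hat G$, and let $g_k$ be the part of $g$ of degree less than $k$.

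Call a definable set $A\subset\mathbb C\setminus\{0\}$ *good* if there is a definable $h:A\to\mathbb C$ such that
$$h(z)-g_k(z)=O(|z|^k)\quad\text{as }z\to0\text{ in }A,\quad\text{for every }k. \tag{5.1}$$
No continuity is required, so finite unions of good sets are good. A small interval $(0,\varepsilon)$ is good, with $h=G$. Our aim is to show that a punctured disc is good.

Let $\Omega$ be the compact space of complete types over $\mathbb R_{\mathcal Q}$ of nonzero infinitesimal points of $\mathbb C=\mathbb R^2$. A type in $\Omega$ is *good* if it contains a good set. A nonzero complex infinitesimal is *good* if its type is.

### 5.1. A formal criterion

**Lemma 5.** *Let $K$ be an $L_{\mathbb P}$-substructure of a Hahn field, and let $z\in K[i]$ be a nonzero infinitesimal. Then $z$ is good if and only if there are an infinitesimal $u\in K^d$ and germs $\phi,f\in\mathcal Q_d\otimes\mathbb C$ with*
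$$\hat\phi(u)=z,\qquad \hat f=g\circ\hat\phi. \tag{5.2}$$

The first equation forces $\phi(0)=0$, so the second makes sense.

*Proof.* Suppose that $z$ lies in a good set with function $h$. The point $(z,h(z))$ is bounded, and the graph of $h$ is $L_{\mathbb P}$-qf. Lemma 2 gives $u,\phi,f$ with $\hat\phi(u)=z$ and $f(w)=h(\phi(w))$ for small $w>0$. Thus $f-g_k\circ\phi=O(|w|^k)$ on the positive orthant, so its Taylor series has order at least $k$. This holds for all $k$, which gives (5.2).

The converse is a quasianalytic continuation argument of the kind used in [BBB]. Assume (5.2). By Lemma 1 we may assume that $\operatorname{Re}\phi$, $\operatorname{Im}\phi$ and $|\phi|^2$ are normal. Since $|\phi|^2$ is nonnegative and not zero, it equals $w^{2\beta}$ times a unit. Comparing exponents gives $\phi=w^\beta V$, with $V\in\mathcal Q_d\otimes\mathbb C$ and $V(0)\ne0$.

Choose an open cube $B'$ about $0$ on which $f$ and $V$ are of class $\mathcal Q$ and $V$ has no zero. Choose a closed cube $B\subset B'$ about $0$.

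The Taylor series of $R_k=f-g_k\circ\phi$ at $0$ is divisible by $w^{k\beta}$. So for $j<k\beta_l$, the restriction of $\partial_l^jR_k$ to $B'\cap\{w_l=0\}$ is flat at $0$. By quasianalyticity it vanishes on that whole connected set. Hence $R_k$ is $w^{k\beta}$ times a smooth function on $B'$, and
$$|f-g_k\circ\phi|\le C_k|\phi|^k\quad\text{on }B .$$

The cube $B$ does not depend on $k$. Let $A=\phi(B)\setminus\{0\}$, and let $h$ be $f$ composed with a definable section of $\phi|_B$. Then $A$ is good, and $z=\hat\phi(u)$ lies in its interpretation in $K$. ∎

### 5.2. Rotating one variable

Let $\Gamma$ be divisible, possibly zero. Order $\Gamma\times\mathbb Q$ lexicographically, and write $\tau^\gamma s^r$ for the monomial with exponent $(\gamma,r)$. Thus $s$ is a positive infinitesimal, and $\tau^\gamma<s^m$ for all $\gamma>0$ and all $m$.

For $\zeta\in\mathbb U$, let $\sigma_\zeta$ be the automorphism of $H_{\Gamma\times\mathbb Z}[i]$ given by
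$$\sigma_\zeta\Big(\sum c_{\gamma,m}\tau^\gamma s^m\Big)=\sum \zeta^mc_{\gamma,m}\tau^\gamma s^m .$$
Types of elements of this field are computed in $H_{\Gamma\times\mathbb Q}$.

**Lemma 6.** *A nonzero infinitesimal $z\in H_{\Gamma\times\mathbb Z}[i]$ is good if and only if $\sigma_\zeta z$ is good.*

*Proof.* Since $\zeta^{-1}\in\mathbb U$, one implication suffices. Let $z$ be good. The union $K=\bigcup_nH_{\Gamma\times\frac1n\mathbb Z}$ is an $L_{\mathbb P}$-substructure of $H_{\Gamma\times\mathbb Q}$. So Lemma 5 gives (5.2) with the entries of $u$ in $H_{\Gamma\times\frac1n\mathbb Z}$ for some $n$.

Put $t=s^{1/n}$. Choose $\omega\in\mathbb U$ with $\omega^n=\zeta$, and a power $N>1$ of $p$ with $\omega^N=1$. The substitution $t\mapsto\omega t$ extends $\sigma_\zeta$ to $H_{\Gamma\times\frac1n\mathbb Z}[i]$ and commutes with the evaluation of power series.

Sort the exponents of $t$ modulo $N$ to write
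$$u_l=\sum_{j=0}^{N-1}t^jb_{lj},\qquad b_{lj}\in H_{\Gamma\times\frac Nn\mathbb Z}.$$
The $b_{lj}$ are bounded, because $(\gamma,(j+Nm)/n)>0$ and $0\le j<N$ imply $(\gamma,Nm/n)\ge0$.

Let $a$ be the tuple of all $b_{lj}-\operatorname{st}b_{lj}$. Then $u=P(t,a)$ for a real polynomial map $P$ with $P(0)=0$. Composing $\phi$ and $f$ with $P$, we may assume that $u=(t,a)$. The substitution fixes $a$, so
$$\sigma_\zeta z=\hat\phi(\omega t,a).$$

Take
$$F=(\operatorname{Re}\phi,\operatorname{Im}\phi,\operatorname{Re}f,\operatorname{Im}f),\qquad J=\{0,\dots,N-1\},\qquad \Delta=\Gamma\times\tfrac Nn\mathbb Z_{(p)} .$$
The set $X(F,N,J)$ is $L_S$-qf by hypothesis. The group $\Delta$ is $q$-divisible for every prime $q\ne p$, and $v(t)=(0,1/n)$ has order $N$ modulo $\Delta$. So Lemma 4 applies. Let $u',\xi,\alpha,\eta_j$ be its output, and define $\theta$ by (4.1).

Since $(\omega\theta)^N=\xi(w^{[N]})$, the tuple of complex $\mathcal Q$-germs $\sum_j\omega^j\theta(w)^j\eta_j(w^{[N]})$ has Taylor series $\hat F\big(\omega\hat\theta(w),\hat\alpha(w^{[N]})\big)$. Hence there are $\phi^*,f^*\in\mathcal Q_d\otimes\mathbb C$ with
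$$\hat\phi^*=\hat\phi\big(\omega\hat\theta(w),\hat\alpha(w^{[N]})\big),\qquad \hat f^*=\hat f\big(\omega\hat\theta(w),\hat\alpha(w^{[N]})\big)=g\circ\hat\phi^* .$$

Let $u^*$ be the tuple of positive $N$-th roots of the entries of $u'$, taken in $H_{\Gamma\times\mathbb Q}$. Then $\hat\theta(u^*)$ is the positive $N$-th root of $t^N$, which is $t$. Therefore $\hat\phi^*(u^*)=\hat\phi(\omega t,a)=\sigma_\zeta z$. By Lemma 5, $\sigma_\zeta z$ is good. ∎

### 5.3. All types are good

The *direction* of a nonzero complex infinitesimal $z$ is $\operatorname{st}(z/|z|)$. This defines a continuous map from $\Omega$ to the unit circle.

**Lemma 7.** *Whether a type in $\Omega$ is good depends only on its direction.*

*Proof.* Fix $\lambda\in\mathbb C$ with $|\lambda|=1$. Consider the points
$$\lambda x(1+iy),\qquad y\text{ a positive infinitesimal},\quad 0<x<y^m\ \text{ for all }m. \tag{5.3}$$
They all have the same type $\mathfrak p_\lambda$. Indeed, the cut of $y$ over $\mathbb R$ is determined. By polynomial boundedness, every positive element of the definable closure of $y$ exceeds some $y^m$. So the cut of $x$ over that closure is determined too.

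Take any type with direction $\lambda$. By Lemma 3(b) it is realized in some $H_\Gamma[i]$ by
$$z=\lambda c\,\tau^{\gamma_0}(1+\delta),$$
where $c>0$ is real, $\gamma_0>0$, and $\delta$ is infinitesimal. Choose a $\mathbb Q$-linear map $\ell:\Gamma\to\mathbb Q$ with $\ell(\gamma_0)=1$, and define
$$\iota\Big(\sum c_\gamma\tau^\gamma\Big)=\sum c_\gamma(1+s)^{\ell(\gamma)}\tau^\gamma ,$$
using the binomial series.

The support of $\iota(b)$ lies in the well-ordered set $\operatorname{supp}(b)\times\mathbb N$, so $\iota$ takes values in $H_{\Gamma\times\mathbb Z}$. The map $\gamma\mapsto(1+s)^{\ell(\gamma)}$ is a homomorphism into the series with constant term $1$. Hence $\iota$ is an ordered field embedding that fixes $\mathbb R$ and commutes with the evaluation of power series. It is therefore an $L_{\mathbb P}$-embedding $H_\Gamma\to H_{\Gamma\times\mathbb Q}$, and it is elementary by Lemma 3(a). So $\iota z$ and $z$ have the same type.

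Let $\zeta=e^{2\pi i/p^2}$, so that $\operatorname{Im}\zeta>0$. Then
$$\sigma_\zeta\iota z=\lambda c\,\tau^{\gamma_0}(1+\zeta s+\delta'),\qquad |\delta'|<s^m\ \text{ for all }m.$$
This point has the form (5.3), with $x$ having leading term $c\tau^{\gamma_0}$ and $y$ having leading term $(\operatorname{Im}\zeta)s$. By Lemma 6, $z$ is good if and only if $\mathfrak p_\lambda$ is good. ∎

The good types form an open subset of $\Omega$. So the directions of the other types form a compact subset $Z$ of the circle.

Take $\Gamma=0$. By Lemma 7, $\lambda\notin Z$ exactly when $\lambda s$ is good. Since $\sigma_\zeta(\lambda s)=\zeta\lambda s$, Lemma 6 shows that $Z$ is invariant under $\mathbb U$. Also $1\notin Z$, because $(0,\varepsilon)$ is good. A proper closed subset of the circle that is invariant under a dense subgroup is empty.

Thus every type in $\Omega$ is good. By compactness, finitely many good sets cover a punctured disc. We obtain a definable function $h$ satisfying (5.1) on a punctured disc.

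### 5.4. Holomorphy

**Lemma 8.** *The function $h$ extends holomorphically to a neighbourhood of $0$.*

*Proof.* Let $o(z)=\limsup_{z'\to z}|h(z')-h(z)|$. Since $g_k$ is continuous, (5.1) gives $o(z)=O(|z|^k)$ for every $k$. By (Q1), the definable function $r\mapsto\sup_{|z|=r}o(z)$ vanishes for small $r$. So $h$ is continuous on a smaller punctured disc.

Let $W$ be the definable open set of points near which $h$ is $C^1$ and at which $\bar\partial h\ne0$. Suppose that $0\in\overline W$. By o-minimality, $W$ meets every small circle about $0$.

Choose definably $z(r)\in W$ with $|z(r)|=r$, and put $c(r)=\bar\partial h(z(r))$. Choose definably $0<\varrho(r)<r/2$ so that the closed disc $D_r$ of radius $\varrho(r)$ about $z(r)$ lies in $W$ and $|\bar\partial h-c(r)|\le|c(r)|/2$ on $D_r$. Green's formula gives, for every $k$,
$$0<\pi\varrho(r)^2|c(r)|\le\Big|\int_{\partial D_r}h\,dz\Big|=\Big|\int_{\partial D_r}(h-g_k)\,dz\Big|=O(r^k).$$
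The function $\varrho^2|c|$ is definable, so this contradicts (Q1).

By $C^1$ cell decomposition, $h$ is therefore holomorphic near $0$ outside finitely many points and $C^1$ arcs. Continuity and Morera's theorem remove the arcs. Boundedness removes the remaining points, including $0$. ∎

On the real axis, $h-G$ is definable and is $O(|x|^k)$ for every $k$. By (Q1) it vanishes near $0$. So $G$ has a definable holomorphic extension.

This applies to every germ $t\mapsto F(a+tb)$, where $F$ is a $\mathcal Q$-function. By (Q4), every $\mathcal Q$-function is analytic. Theorem A is proved. ∎

*Proof of the corollaries.* The first assertion of Corollary 1 is Theorem A together with (Q2). By (Q2), finitely many definable functions and relations can be described by terms and quantifier-free formulas of $L_S$ for one finite set $S$. Quantifier elimination in the expanded language would then imply it in $L_S$. This proves the second assertion.

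The smallest system containing $\exp$ consists of analytic functions that are locally definable in $(\mathbb R,\exp)$. Quantifier elimination with $S\ne\mathbb P$ would make the complex exponential near $0$ definable in that structure, and hence also a restriction of the sine to an interval. Bianconi [Bi] proved that no such restriction is definable. Finite expansions are excluded as before. ∎

## 6. Proof of Theorem B

In this section $\mathcal Q=\mathcal Q^M$.

### 6.1. The examples

We use the classical method of summing rescaled rational functions, with Bang's choice of coefficients (compare [N, §6]). Put
$$m_k=M_{k+1}/M_k,\qquad c_k=2^{-k}M_km_k^{-k},\qquad \nu_n=\sum_{k\ge0}c_km_k^n .$$
Log-convexity gives $M_km_k^{n-k}\le M_n$ for all $n$ and $k$. Hence
$$2^{-n}M_n\le\nu_n\le2M_n. \tag{6.1}$$

Define
$$R_2(t)=\frac1{1+t^2},\qquad R_p(t)=\frac1{1+t+\dots+t^{p-1}}=\frac{1-t}{1-t^p}\quad(p\text{ odd}),$$
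and put
$$G_p(t)=\sum_{k\ge0}c_kR_p(m_kt).$$
Each $R_p$ is bounded and holomorphic on a strip about $\mathbb R$. Cauchy's estimates and (6.1) give $|G_p^{(n)}|\le CA^nn!\,M_n$ on $\mathbb R$. So $G_p$ is a $\mathcal Q^M$-function.

For $p=2$ we have
$$\hat G_2(T)=F_0(T^2),\qquad F_0(X)=\sum_j(-1)^j\nu_{2j}X^j .$$
For odd $p$ we have
$$\hat G_p(T)=F_0(T^p)+TF_1(T^p),\qquad F_0(X)=\sum_j\nu_{pj}X^j .$$
The corresponding sets from Section 4 are the curve and the ruled surfaces
$$X_2=\{(t^2,G_2(t)):0<t<\varepsilon\},$$
$$X_p=\{(t^p,\ G_p(t)-ty,\ y):0<t<\varepsilon,\ y\in\mathbb R\}\qquad(p\text{ odd}).$$

Suppose that $p\notin S$ and that $X_p$ is $L_S$-qf. Apply Lemma 4 with $N=p$, $n=0$, $\Gamma=\mathbb Q$, $\Delta=\mathbb Z_{(p)}$ and $t=\tau^{1/p}$. Then $F_0(\hat\xi)$ is the Taylor series of a $\mathcal Q^M$-germ, where $\xi=w^\mu U$, $U(0)>0$, and some entry of $\mu$ is prime to $p$. Say this entry is $\mu_1$.

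Restrict to the line $w=(r,\dots,r)$ if $p$ is odd, and to $w=(-r,r,\dots,r)$ if $p=2$. Put $m=|\mu|\ge1$. After a $\mathcal Q^M$-change of the coordinate $r$, the germ $\xi$ becomes $r^m$ in the first case and $-r^m$ in the second.

In both cases $\sum_j\nu_{pj}r^{mj}$ is the Taylor series of a germ in $\mathcal Q_1^M$. Adding $1/(1-r)$ and applying (Q5) shows that this series converges. That contradicts (6.1), since $M_n^{1/n}\to\infty$. Parts 2 and 3 are proved.

A bounded $\mathcal Q$-semianalytic set is $L_\emptyset$-qf by compactness. So the subanalytic curve $X_2$ is not semianalytic.

### 6.2. Replacing a root by a larger even root

The next estimate adapts the Taylor remainder argument of [N, Theorem 6.1]; see [BKS] for related estimates. The point here is that no regularity is lost.

**Lemma 9.** *Let $G\in\mathcal Q_1^M$ with $\hat G\in\mathbb R[[T^e]]$, and let $n\ge e$ be even. Then $E(s)=G(|s|^{n/e})$ belongs to $\mathcal Q_1^M$.*

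*Proof.* Put $\kappa=n/e\ge1$. Choose $\varepsilon\le1/2$, $C>0$ and $A\ge1$ such that
$$|G^{(k)}|/k!\le B_k:=CA^kM_k\quad\text{on }[0,\varepsilon]\text{ for all }k .$$
Fix $k\ge1$ and $0<s\le\varepsilon$. Write $G=P+R$, where $P$ is the Taylor polynomial of degree less than $k$.

The function $P(s^\kappa)$ is a polynomial in $s$ with at most $k$ terms, and its coefficients are bounded by $B_k$. By Cauchy's estimate in the unit disc, its $k$-th derivative at $s$ is at most $k!\,k2^kB_k$ in absolute value.

Taylor's formula gives $|R^{(j)}(t)|/j!\le\binom kjB_kt^{k-j}$ for $j\le k$ and $0\le t\le\varepsilon$. Writing $[z^k]$ for the coefficient of $z^k$, the chain rule gives
$$\frac1{k!}\frac{d^k}{ds^k}R(s^\kappa)=\sum_{j=1}^k\frac{R^{(j)}(s^\kappa)}{j!}\,[z^k]\big((s+z)^\kappa-s^\kappa\big)^j .$$
On $|z|=s/2$ we have $|(s+z)^\kappa-s^\kappa|\le Ds^\kappa$, where $D=1+(3/2)^\kappa$. So the sum is bounded in absolute value by
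$$\sum_{j=1}^k\binom kjB_k\,s^{\kappa(k-j)}D^js^{\kappa j}(2/s)^k\le B_k\,2^k(1+D)^k\,s^{(\kappa-1)k}.$$
Since $\kappa\ge1$, the last factor is at most $1$.

Thus $E$ satisfies $\mathcal Q^M$-bounds uniformly on $(0,\varepsilon]$, and so it is smooth on $[0,\varepsilon]$. Its Taylor series at $0$ lies in $\mathbb R[[s^n]]$. As $n$ is even, the even extension is smooth and satisfies the same bounds. ∎

**Lemma 10.** *Let $\gamma:(0,\varepsilon)\to\mathbb R^m$ be definable and injective. After decreasing $\varepsilon$, there are a real rational function $\chi=P_1/P_2$ and a tuple $Y$ of one-variable $L_{\{2\}}$-terms such that:*

- *$P_2\circ\gamma$ has no zero;*
- *$\chi\circ\gamma$ is an increasing homeomorphism onto an interval $(0,\delta)$;*
- *$\gamma=Y\circ\chi\circ\gamma$.*

*Proof.* Increasing changes of parameter do not affect the statement. By the Puiseux form in (Q2), we may assume that the components of $\gamma$ lie in $\mathcal M_1$.

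Their Laurent series generate over $\mathbb R$ a field $L\subset\mathbb R((T))$ with $L\ne\mathbb R$. The orders of the nonzero elements of $L$ form a group $e\mathbb Z$ with $e\ge1$. Choose $\chi=P_1/P_2$ with $P_2(\hat\gamma)\neq0$ such that $\chi(\hat\gamma)$ has order $e$ and positive leading coefficient. After a $\mathcal Q^M$-change of parameter, which preserves orders, we have $\chi(\gamma(t))=t^e$.

Now $T^e\in L$, and this forces $L\subset\mathbb R((T^e))$. Otherwise, subtracting a Laurent polynomial in $T^e$ from some element of $L$ would give an element whose order is not in $e\mathbb Z$.

So $\gamma(t)=t^{-ek}G(t)$ for some $k$ and some tuple $G$ of $\mathcal Q^M$-germs with Taylor series in $\mathbb R[[T^e]]$. Choose a power of two $n\ge\max(e,2)$, and let $E$ be given componentwise by Lemma 9. For small $r>0$,
$$Y(r)=r^{-k}E(r^{1/n})$$
is given by $L_{\{2\}}$-terms, and $Y(t^e)=\gamma(t)$. ∎

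### 6.3. Proof of part 1

*Sets of dimension at most one.* The branch in Lemma 10 is the $L_{\{2\}}$-qf set
$$\{y:\ P_2(y)\ne0,\ 0<\chi(y)<\delta,\ y=Y(\chi(y))\}.$$
A definable set of dimension at most one is a finite union of points and of injective definable images of $(0,1)$. Apply Lemma 10 on each available side of each point of $[0,1]$, and use compactness.

*Plane sets.* By cell decomposition it remains to treat
$$X=\{(x,y):x\in I,\ y>f(x)\},$$
where $f$ is continuous and definable on an open interval $I$. The closure of $I$ in $[-\infty,\infty]$ is compact. So we may take $I$ to be an arbitrarily small one-sided neighbourhood of a point of that closure.

Apply Lemma 10 to the corresponding branch of the graph of $f$. This gives $\chi$, $\delta$ and $Y=(Y_1,Y_2)$, with $Y_1$ strictly monotone on $(0,\delta)$.

Take a semialgebraic cell decomposition of $\mathbb R^2$ compatible with $W=\{P_2\ne0,\ 0<\chi<\delta\}$ and with the sign of $\partial\chi/\partial y$ on $W$. After shrinking $I$, the graph of $f$ lies in one cell $C\subset W$.

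If $C$ is a graph, then $X$ is semialgebraic, and Tarski's theorem applies. Otherwise $C$ is an open band. The set $X\setminus C$ consists of the points over $I$ that lie above the band, so it is semialgebraic. For $X\cap C$ there are two cases.

- If $\partial\chi/\partial y=0$ on $C$, then $f(x)=Y_2(\chi(x,y))$ for $(x,y)\in C$ with $x\in I$. So the inequality $y>Y_2(\chi(x,y))$ describes $X$ there.
- Otherwise, for $x\in I$, the function $y\mapsto Y_1(\chi(x,y))-x$ is strictly monotone on the fibre of $C$, in a sense independent of $x$. It vanishes at $y=f(x)$. So its sign describes $X$ there.

In both cases $X$ is $L_{\{2\}}$-qf. This proves part 1.

The last sentence of Theorem B follows from parts 1–3, from o-minimality when $n=1$, and from (Q2) when $S=\mathbb P$. ∎
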